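\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde O}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Work-Efficient Parallel Algorithm for Exactly Sampling the 2D Ising Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a parallel algorithm that draws exact Boltzmann samples of the square-lattice Ising spin glass, with fixed or periodic boundaries. For $n$ spins, arbitrary couplings and any positive temperature $T$, it uses $\Ot(n^{\omega/2})$ arithmetic operations, arranged in $\Ot(n^{1/4})$ parallel steps. Here $\omega$ is a matrix multiplication exponent, so $n^{9/8+o(1)}$ operations suffice. The sampler of Thomas and Middleton uses $O(n^{3/2})$ operations and makes $n^{1/2}$ successive choices on its first separator. The best published operation count and the best published parallel time were previously reached by different algorithms. The parallel time of our algorithm is governed by the square root of the entropy on a separator. For Gaussian couplings it is $\Ot(1+n^{1/4}T^{1/2})$, which is polylogarithmic when $T=O(n^{-1/2})$. The method combines Pfaffian elimination with blocks of guessed bond values that are verified exactly.
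\end{abstract}
\maketitle

\section{Introduction}

Local dynamics equilibrate a spin glass very slowly at low temperature. In two dimensions and zero field the dynamics can be avoided. Thomas and Middleton \cite{TM} adapted Wilson's dimer sampler \cite{Wilson} to produce independent equilibrium configurations of $n$ spins in $O(n^{3/2})$ arithmetic operations. Their method fixes the spins on a line through the sample and then treats the two sides separately. The two sides can be handled simultaneously, but each choice on the line has to wait for the previous one.

This paper removes most of that waiting, while keeping the number of operations within logarithmic factors of the best known sequential count.

\subsection{Model}

The Edwards-Anderson model \cite{EA} gives the spins $s_i=\pm1$ the weight $\exp(\beta\sum_{\langle ij\rangle}J_{ij}s_is_j)$, where $\beta=1/T<\infty$ and the couplings are real. There are $n=L^2$ free spins on a square grid, with $L\ge3$. They are either surrounded by a ring of fixed spins or joined periodically. Open boundaries are the case of zero couplings to the ring.

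The input is the list of numbers $e^{2\beta J_{ij}}$. As in Ref.~\cite{TM}, we count arithmetic operations. A real arithmetic operation, a comparison and a uniform random number in $[0,1]$ each have unit cost. The \emph{work} is the total number of operations, and the \emph{depth} is the number of steps on a parallel random-access machine. The symbol $\Ot$ hides a fixed power of $\log n$, with constants independent of $T$ and of the couplings.

Fix $\omega\in(2,3]$ such that $k\times k$ matrices can be multiplied in $O(k^\omega)$ operations. Any $\omega>9/4$ is allowed \cite{omega}. We use the following result of Kaltofen and Pan \cite{KP}: a nonsingular real $k\times k$ matrix can be inverted with work $k^\omega(\log k)^{O(1)}$ and depth $O(\log^2k)$. Their algorithm is randomized and fails only when its random inputs lie on a proper algebraic subset. With our random numbers this has probability zero.

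\subsection{Exact computation of the partition function}

The partition function is a Pfaffian \cite{Kasteleyn,Fisher}. Nested dissection \cite{LRT} evaluates it in $O(n^{3/2})$ operations, and fast matrix multiplication lowers this to $\Ot(n^{\omega/2})$ \cite{MS,Yuster}. Curticapean and Wang \cite{CW} showed that the optimal such exponent cannot be improved for algebraic circuits that count weighted planar matchings. Their bound concerns counting and does not apply directly to sampling.

\subsection{Review of configuration sampling}

Later Pfaffian and Kac-Ward samplers for the spin glass \cite{TM13,Liu} also assign variables one at a time. Mucha and Sankowski \cite{MS} generate random planar matchings in $O(n^{\omega/2})$ operations, again with successive choices on the separator. Poulson \cite{Poulson} organizes the sampling of determinantal processes as a blocked matrix factorization.

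A separate line of work reduces the depth of sampling planar matchings, to $\Ot(n^{1/2})$ \cite{ABTV}, then $\Ot(n^{1/3})$ \cite{AGR}, and then $\Ot(n^{1/4})$ \cite{Auto}. These algorithms call a counting oracle as a black box, and their work is polynomial. If each call of Ref.~\cite{Auto} is answered by a separate determinant of separator size, the work is of order $n^{(\omega+1)/2}$, up to logarithms.

\subsection{Overview of algorithm}

We keep the geometric recursion of Ref.~\cite{TM} and change how a separator is sampled. Its bonds are placed in random order and grouped into windows of growing length. In one round, all unassigned bonds of the current window are guessed independently from their marginals. An exact test then keeps an initial part of the guess. Every probability needed for the test is read from a small matrix attached to the window. The larger matrices are updated only at the nodes of a binary tree over the windows.

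Several ingredients are borrowed. Guessing from product marginals in random order is due to Refs.~\cite{AGR,Auto}. The test is the block verification rule of Sun \emph{et al.}~\cite{Sun}. The entropy accounting is a form of the pinning lemma \cite{Montanari,RT}, and related analyses of growing windows appear in Refs.~\cite{CCL,LZ}. Delayed matrix updates are used in Refs.~\cite{MS,Poulson}. The contribution here is to make these pieces work together at the cost of polylogarithmically many factorizations, and to bound the separator entropy for Gaussian couplings.

\subsection{Results}

\begin{theorem}\label{thm}
One algorithm samples exactly from the Boltzmann distribution, with fixed or periodic boundaries, and has the following costs.
\begin{enumerate}
\item[(a)] For all couplings and all $T>0$, the expected work is $\Ot(n^{\omega/2})$ and the expected depth is $\Ot(n^{1/4})$.
\item[(b)] For independent standard Gaussian couplings, the depth, averaged also over the couplings, is $\Ot(1+n^{1/4}T^{1/2})$.
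\end{enumerate}
\end{theorem}

Part (a) lowers the work of the fastest published parallel sampler, and the depth of the fastest sequential one, by a power of $n$. Part (b) goes below the depth $n^{1/4}$ by a power of $n$ whenever $T\le n^{-c}$ with $c>0$.

The theorem does not lower the sequential exponent $\omega/2$, and at fixed temperature it does not lower the depth exponent $1/4$. It also makes no claim about the floating point precision required.

\section{Mapping the Ising model to a dimer model}

Consider a rectangle of free spins inside a fixed ring, and choose a reference configuration $r$ that agrees with the ring. For a bond $e=ij$, let $x_e=1$ if $s_is_j\ne r_ir_j$ and $x_e=0$ otherwise.

Replace each plaquette by a Fisher city. This consists of two triangles joined by an edge, and its four remaining nodes are terminals. For each bond with a free endpoint, join terminals of the two adjacent cities by a dual edge of weight $w_e=\exp(-2\beta J_{ij}r_ir_j)$. Edges inside a city have weight one. An even set of occupied dual edges at a city has exactly one completion inside it, and an odd set has none. Spin configurations therefore correspond bijectively to perfect matchings, with proportional weights, and $x_e$ is the occupation of the dual edge \cite{TM}.

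\subsection{Matchings and the Kasteleyn matrix}

Kasteleyn's theorem \cite{Kasteleyn} provides a signed, skew-symmetric adjacency matrix $K$ in whose Pfaffian all perfect matchings have the same sign. For any union $Q$ of cities, the principal submatrix $K_Q$ is nonsingular. Indeed, $Q$ has a perfect matching, and its perfect matchings all have the same sign, because each extends to the whole graph by the internal matchings of the other cities.

Let $e_i=(u_i,v_i)$, $1\le i\le m$, be dual edges. They have no nodes in common. Order their endpoints as $u_1,v_1,u_2,v_2,\dots$ and define the \emph{kernel}
\begin{equation}
G(u,v)=\lambda_u\lambda_vK^{-1}(v,u),\qquad \lambda_{u_i}=K(u_i,v_i),\quad\lambda_{v_i}=1 .
\end{equation}
For a set $S$ of these edges, $G_S$ is the submatrix on their endpoints.

For skew-symmetric matrices $K$ and $B$ with $K$ nonsingular, one has \cite{CSS}
\begin{equation}\label{minor}
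\Pf(K+B)=\Pf(K)\sum_{I\ \rm even}\Pf(B_I)\Pf\big((K^{-T})_I\big).
\end{equation}
Choose $B$ so that the weight of $e_i$ is multiplied by $1+z_i$. Comparing coefficients of the $z_i$ gives the standard formula $P(x_e=1\text{ for all }e\in S)=\Pf G_S$ \cite{Wilson,Kenyon}. Inclusion-exclusion then gives, for $a\in\{0,1\}^S$,
\begin{equation}\label{word}
P(x_S=a)=(-1)^{|\{i:a_i=0\}|}\Pf(G_S-D_a).
\end{equation}
Here $D_a$ is block diagonal, with block $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ where $a_i=0$ and a zero block elsewhere.

If this probability is positive, $G_S-D_a$ is nonsingular. The Pfaffian of a block matrix is the Pfaffian of its first block times that of the Schur complement. Hence the law on a disjoint set $R$, given $x_S=a$, again has the form (\ref{word}), with kernel
\begin{equation}\label{schur}
G_R-G_{RS}(G_S-D_a)^{-1}G_{SR}.
\end{equation}

\section{The algorithm}

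We first treat fixed boundaries. The separator of a rectangle is its middle column or middle row of free spins, the direction alternating from one level to the next. If it contains $m$ spins, we sample the $m$ bonds that run along it from the ring spin at one end. These bond variables determine the separator spins bijectively. In particular, \emph{all $2^m$ assignments have positive probability}, so every use of Eq.~(\ref{schur}) below is legitimate.

Once the separator is fixed, the two sides are independent rectangles with fixed boundaries, and they are processed in parallel.

\subsection{The kernel: nested dissection}

\begin{lemma}\label{kernel}
For a rectangle with sides at most $\ell$, the separator kernel can be computed with work $\Ot(\ell^\omega)$ and depth $\Ot(1)$.
\end{lemma}

\begin{proof}
For a rectangle $Q$ of cities, let $\Gamma_Q$ be $K_Q^{-1}$ restricted to the nodes of its perimeter cities. Split $Q$ into rectangles $Q_1,Q_2$. Then $K_Q=K_0+B$, where $K_0=K_{Q_1}\oplus K_{Q_2}$ and $B$ is supported on the union $P$ of the two perimeters. Put $\Gamma=\Gamma_{Q_1}\oplus\Gamma_{Q_2}$. Restricting the identity $K_Q^{-1}+K_0^{-1}BK_Q^{-1}=K_0^{-1}$ to $P$ gives
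\begin{equation}\label{merge}
(K_Q^{-1})_P=(I+\Gamma B_P)^{-1}\Gamma .
\end{equation}
The inverse exists because $\det(I+\Gamma B_P)=\det K_Q/\det K_0\ne0$.

The matrix (\ref{merge}) contains $\Gamma_Q$ and the entries for all dual edges joining $Q_1$ to $Q_2$. Make the top split along the separator and bisect recursively below it. The work satisfies $W(\ell)=4W(\ell/2)+\Ot(\ell^\omega)$, and there are $O(\log\ell)$ levels, each of depth $\Ot(1)$.
\end{proof}

\subsection{One round: guessing and verifying}

Suppose that $r$ variables $x_1,\dots,x_r$ of a window are unassigned, and that we know their kernel given all earlier assignments. Probabilities in this subsection are conditioned on those assignments. Let $q_k$ be the marginal law of $x_k$.

Draw $y_k\sim q_k$ independently, and define
\begin{align}
p_k(a)&=P(x_k=a\mid x_{<k}=y_{<k}),\qquad t_k=p_k(y_k)/q_k(y_k),\\
g_0&=1,\qquad g_k=\min(1,g_{k-1}t_k),\\
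\epsilon_k&=\sum_{a=0,1}\big[g_kp_{k+1}(a)-q_{k+1}(a)\big]_+\qquad(0\le k<r).
\end{align}
Toss independent coins numbered $0,\dots,r$. Coin $r$ succeeds with probability $g_r$. Coin $k<r$ succeeds with probability $\epsilon_k/(1-g_k+\epsilon_k)$, where $0/0$ is read as $1$. Coin $0$ always succeeds. Let $\tau$ be the last success.

If $\tau=r$, assign the whole guess. Otherwise assign $y_1,\dots,y_\tau$, and give $x_{\tau+1}$ the value $a$ with probability $[g_\tau p_{\tau+1}(a)-q_{\tau+1}(a)]_+/\epsilon_\tau$. In the second case we say that the round is \emph{cut}.

A round has work $\Ot(r^\omega)$ and depth $\Ot(1)$. The $q_k$ are entries of the kernel. To find all the $p_k$, use Eq.~(\ref{schur}) to condition the second half of the variables on the guessed first half, and recurse on both halves simultaneously. The $g_k$ follow in parallel from $g_k=\min_{0\le i\le k}t_{i+1}\cdots t_k$. One more use of Eq.~(\ref{schur}) gives the kernel for the next round.

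\begin{lemma}\label{round}
The output of a round, including whether it is cut, has the same law as the output of the following process. Reveal $x_1,x_2,\dots$ from their true conditional laws. After step $k$, declare a cut and stop with probability $1-g_k/(g_{k-1}t_k)$, evaluated on the revealed values.

If $\Lambda$ is the expected sum of the relative entropies $\KL(p_k\|q_k)$ over the steps that this process performs, then
\begin{equation}\label{cut}
P(\mathrm{cut})\le\tfrac12+\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Write $\nu(y_{\le k})=\prod_{i\le k}q_i(y_i)$. We show by backward induction that $P(\tau\ge k\mid y_{\le k})=g_k$. This is immediate for $k=r$. If it holds for $k+1$, then
\[
P(\tau>k\mid y_{\le k})=\sum_a\min\{q_{k+1}(a),g_kp_{k+1}(a)\}=g_k-\epsilon_k .
\]
Coin $k$ is independent of this event given $y_{\le k}$. Therefore $P(\tau=k\mid y_{\le k})=\epsilon_k$, which completes the induction. It also shows that the case $\epsilon_\tau=0$ has probability zero.

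The round thus outputs the uncut word $y$ with probability $\nu(y)g_r$. It outputs the cut word $(y_{\le k},a)$ with probability
\begin{equation}\label{cutlaw}
\nu(y_{\le k})\,[g_kp_{k+1}(a)-q_{k+1}(a)]_+ .
\end{equation}
The sequential process reveals $y_{\le k}$ without a cut with probability
\[
\prod_{i\le k}p_i(y_i)\frac{g_i}{g_{i-1}t_i}=\nu(y_{\le k})g_k .
\]
Multiplying by $p_{k+1}(a)$ and by the next cut probability gives (\ref{cutlaw}). The two laws agree.

For Eq.~(\ref{cut}), let $\phi(t)=t\ln t-t+1$. Then $\phi(\min(1,t))\le\phi(t)$, and
\[
\sum_aq_k(a)\,\phi\big(g\,p_k(a)/q_k(a)\big)=\phi(g)+g\KL(p_k\|q_k).
\]
Since $\phi(g_0)=0$, summing over $k$ yields
\[
\E_\nu\phi(g_r)\le\sum_k\E_\nu\big[g_{k-1}\KL(p_k\|q_k)\big]=\Lambda .
\]
On $[0,1]$ we have $\phi(g)\ge(1-g)^2/2$. Hence $P(\mathrm{cut})=\E_\nu(1-g_r)\le\sqrt{2\Lambda}\le\frac12+\Lambda$.
\end{proof}

By Lemma~\ref{round}, any succession of rounds is equal in law to ordinary sequential sampling with extra marks at the cuts. The choice of the next variable will depend only on the past and on independent randomness. \emph{The output is therefore exact}, however the rounds are scheduled or interrupted.

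\subsection{Windows and the number of rounds}

An \emph{epoch} with parameter $\eta\ge1$ puts the unassigned separator variables in a fresh uniformly random order $\pi$. It divides them into consecutive windows. A window preceded by $k$ variables has length $1+\lfloor k/\eta\rfloor$, except that the last may be shorter. Rounds are repeated on each window until it is filled.

Each window after the first multiplies $k$ by at least $1+1/\eta$. So there are at most $2+\eta\log_2m$ windows.

\begin{lemma}\label{count}
Let $H$ be the Shannon entropy of the unassigned variables under their conditional law at the start of an epoch. The expected number of rounds needed to assign them all is at most
\[
2\,(2+\eta\log_2m+H/\eta).
\]
\end{lemma}

\begin{proof}
Use the sequential description, and number its steps $1,\dots,m'$. Let $H_k$ be the conditional entropy of $x_{\pi(k)}$ given $x_{\pi(1)},\dots,x_{\pi(k-1)}$, averaged over $\pi$, and put $H_{m'+1}=0$. By exchangeability of $\pi$ and because conditioning lowers entropy, $d_k=H_k-H_{k+1}\ge0$. The chain rule gives $\sum_kk\,d_k=\sum_kH_k=H$.

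Fix $\pi$ and a step $k$, in a window whose first step is $f(k)$. For $t<k$, let $M_t$ be the probability that $x_{\pi(k)}=1$ given the history through step $t$. This is a martingale. For stopping times $\sigma\le\sigma'\le k-1$, optional stopping gives
\[
\E\KL(M_{\sigma'}\|M_\sigma)=\E h(M_\sigma)-\E h(M_{\sigma'}),
\]
where $h$ is the binary entropy and numbers are identified with Bernoulli laws.

Apply this to the successive times at which rounds begin in the window, starting from time $f(k)-1$ and truncated at $k-1$. The terms are nonnegative and their expectations telescope. On each history, one of the terms is the quantity $\KL(p_k\|q_k)$ of the round that performs step $k$. Averaging over $\pi$ gives
\[
\E\KL(p_k\|q_k)\le H_{f(k)}-H_k=\sum_{f(k)\le i<k}d_i .
\]
At most $i/\eta$ steps follow step $i$ in its window. Therefore
\[
\sum_k\E\KL(p_k\|q_k)\le\sum_i\frac i\eta\,d_i=\frac H\eta .
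\]

Let $R$ count the rounds, $C$ the cuts and $W$ the windows. An uncut round fills its window, so $R\le W+C$. Summing Eq.~(\ref{cut}) over rounds gives $\E C\le\frac12\E R+H/\eta$. Since $R\le m'$ is finite, $\E R\le2(W+H/\eta)$.
\end{proof}

We interrupt an epoch after $\lceil12\eta(1+\log_2m)\rceil$ rounds. By Lemma~\ref{count} and Markov's inequality, an epoch that starts with $H\le\eta^2$ finishes with probability at least $1/2$.

The entropy need not be known. For each $\eta=1,2,4,\dots$ in turn we run $\lceil10\log_2n\rceil$ epochs, keeping all assignments and stopping when the separator is complete. This happens at the latest in the first epoch with $\eta\ge m$, whose windows have length one. There are thus $\Ot(1)$ epochs, all with $\eta\le2m$.

\subsection{Sampling: updating the kernel}

\begin{lemma}\label{epoch}
An epoch has work $\Ot(m^\omega)$ and depth $\Ot(\eta)$.
\end{lemma}

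\begin{proof}
One use of Eq.~(\ref{schur}) conditions the separator kernel on the assignments from earlier epochs. The order $\pi$ is obtained by sorting random numbers.

Process the list of windows recursively. If the list has one window, run rounds on its kernel. Otherwise split it into two lists with nearly equal numbers of windows, having variable sets $S$ and $R$. Process the first list using $G_S$. Form the kernel (\ref{schur}) from the result, and use it to process the second list.

The recursion has $O(\log m)$ levels. The variable sets on one level are disjoint, so all its Schur complements together have work $\Ot(m^\omega)$. The tree has $\Ot(\eta)$ nodes, each contributing depth $\Ot(1)$.

There are also $\Ot(\eta)$ rounds, on windows of length at most $1+m/\eta$. Their total depth is $\Ot(\eta)$ and their total work is $\Ot(\eta(1+m/\eta)^\omega)=\Ot(m^\omega)$.
\end{proof}

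\subsection{Running time}

At level $j$ of the geometric recursion there are at most $2^j$ rectangles, with sides at most $\ell_j=L2^{-\lfloor j/2\rfloor}$. By Lemmas~\ref{kernel} and \ref{epoch}, the total work is
\[
\sum_{j:\,\ell_j\ge1}\Ot(2^j\ell_j^{\,\omega})=\Ot(L^\omega)=\Ot(n^{\omega/2}).
\]

For the depth, fix $H_*\ge1$ and let $\eta_*$ be the least power of two with $\eta_*^2\ge H_*$. For a given separator, the probability that all epochs with parameter $\eta_*$ start with entropy at most $H_*$ and fail to finish is at most $n^{-10}$. There are at most $n$ separators, on $O(\log n)$ levels. Consequently,
\begin{equation}\label{depth}
\text{depth}=\Ot\big(\sqrt{H_*}\big),
\end{equation}
except with probability $n^{-9}$ plus the probability that some epoch starts with entropy above $H_*$. In the exceptional case the depth is still $\Ot(L)$.

The entropy never exceeds $L\ln2$. Taking $H_*=L$ proves Theorem~\ref{thm}(a) for fixed boundaries.

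\subsection{Low temperature}

The next estimate is in the spirit of isolation bounds in smoothed analysis \cite{BV}. Its exponential form lets us control all separators simultaneously.

\begin{lemma}\label{gauss}
Let the couplings be independent standard Gaussians, and let $S$ be a fixed set of $m\le n$ bonds. Let $\mu_J$ be the Boltzmann law of the products $z=(s_is_j)_{ij\in S}$. Then
\[
\E_J\Big(\sum_z\sqrt{\mu_J(z)}\Big)^2\le\exp\big(1+\tfrac12mT\ln n\big).
\]
\end{lemma}

\begin{proof}
Put $\delta=\frac12T\ln n$, so that $e^{-2\beta\delta}=1/n$. Let $J+\delta z$ denote the couplings shifted by $\delta z_e$ on each $e\in S$. With $d$ the Hamming distance,
\[
\mu_{J+\delta z}(z)=\frac{\mu_J(z)}{\kappa(z)},\qquad \kappa(z)=\sum_{z'}\mu_J(z')\,n^{-d(z,z')}.
\]
Also $\sum_z\kappa(z)=(1+1/n)^m\le e$. The Cauchy-Schwarz inequality gives
\[
\Big(\sum_z\sqrt{\mu_J(z)}\Big)^2\le e\sum_z\mu_{J+\delta z}(z).
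\]
Changing Gaussian variables separately for each $z$,
\[
\E_J\sum_z\mu_{J+\delta z}(z)=\E_J\sum_z\mu_J(z)\,e^{\delta z\cdot J-m\delta^2/2}
\le\big(\E\,e^{\delta|J_e|-\delta^2/2}\big)^m .
\]
The last expectation equals $2\Phi(\delta)\le1+\delta$, where $\Phi$ is the normal distribution function. The bound follows.
\end{proof}

The location of each separator $S$ is deterministic. Let $\mathcal F_t$ be the history of sampling along the chain of rectangles leading to $S$, and then on $S$ itself. For fixed $J$, each $\mu_J(z\mid\mathcal F_t)$ is a martingale. So
\[
Y_t=\sum_z\sqrt{\mu_J(z\mid\mathcal F_t)}
\]
is a nonnegative supermartingale. By Jensen's inequality, the Shannon entropy of the current conditional law is at most $2\ln Y_t$.

Take $H_*=1+LT\ln n+20\ln n$. The maximal inequality and Lemma~\ref{gauss} show that, for any separator with $m\le2L$, the entropy ever exceeds $H_*$ with probability at most
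\[
e^{-H_*/2}\,\E_JY_0\le n^{-10}.
\]
A union bound over separators and Eq.~(\ref{depth}) give expected depth $\Ot(\sqrt{1+LT})$. This proves Theorem~\ref{thm}(b) for fixed boundaries.

\section{Periodic boundary conditions}

\subsection{Partition function on the periodic lattice}

Call the $2L$ dual edges crossing the bonds of row $0$ and column $0$ the \emph{seam}. Deleting them leaves a planar rectangle of cities, with Kasteleyn matrix $K^0$.

We use the following form of Kasteleyn's torus formula, given in Table~I of Ref.~\cite{TM}. There are four matrices $K^\alpha$, differing only in the signs of seam edges, such that $\frac14\sum_\alpha\Pf K^\alpha$ is the total weight of the matchings with even winding in both directions. These matchings correspond to spin configurations up to a global flip.

Assume for now that $\Pf K^\alpha$ is nonzero. Assume the same after deleting any seam edges, and after prescribing the occupation of any of the variables sampled below. Each of these finitely many quantities is a nonzero polynomial in the $w_e$. Indeed, it has at least one contributing matching, and distinct matchings give distinct monomials. The assumption therefore holds almost surely for Gaussian couplings.

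\subsection{Matching probabilities for the torus}

The first separator consists of $L-1$ bonds of row $0$ and $L-1$ bonds of column $0$. They form a tree, so every assignment has positive probability. Together with a uniformly chosen spin at the origin, they fix that row and column and leave a planar problem.

Equation~(\ref{merge}), with $\Gamma$ the perimeter inverse of $K^0$ and $B=K^\alpha-K^0$, gives the kernel $G^\alpha$ on the seam. Equations~(\ref{word}) and (\ref{schur}) are algebraic consequences of Eq.~(\ref{minor}), so they define a signed law $P^\alpha$ for each $\alpha$. The true law is
\[
P=\sum_\alpha c_\alpha P^\alpha,\qquad c_\alpha=\frac{\Pf K^\alpha}{\sum_\gamma\Pf K^\gamma}.
\]

The recursion that finds the $p_k$ in a round also finds all prefix values $P^\alpha(y_{\le k})$, as products of signed conditional probabilities. Applied to the all-zero word on the seam, it returns $\Pf K^0/\Pf K^\alpha$, which determines the $c_\alpha$. Conditioning on $x_S=a$ updates each kernel by Eq.~(\ref{schur}) and replaces $c_\alpha$ by $c_\alpha P^\alpha(a)/P(a)$.

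Every probability needed by a round is therefore available from four kernels, with the same bounds on work and depth. Lemmas~\ref{round} and \ref{count} use only the true law $P$ and apply unchanged. So does the low temperature estimate, since $m=2L-2$.

\subsection{Sampling spins}

It remains to allow couplings for which one of the Pfaffians above vanishes. Multiply each of the $2n$ dual weights by $1+\xi_e$, with the $\xi_e$ independent and uniform in $[0,1/(4n)]$. The assumption now holds with probability one.

Keeping $\xi$ fixed, sample the perturbed model and accept the result with probability
\[
\prod_{e:\,x_e=1}(1+\xi_e)^{-1}\ge e^{-1/2}.
\]
Repeat until acceptance. The accepted configuration has exactly the original Boltzmann law, and fewer than two trials are needed on average. The perturbation is used only if the unperturbed run meets a vanishing Pfaffian. In that case the partial sample is retained: the perturbation and rejection are applied to the conditional law given the bonds already assigned, which preserves exactness. This case has probability zero for Gaussian couplings. The proof of Theorem~\ref{thm} is complete.

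\section{Concluding comments}

The $n^{1/2}$ successive choices on a separator can be replaced by a number of rounds of order the square root of its entropy, at the cost of only logarithmic factors in the work. For Gaussian couplings the entropy falls with the temperature, so the number of rounds is smallest in the regime where local dynamics are slowest.

Two questions are left open by this analysis. One is whether polylogarithmic depth is possible at fixed temperature with the same work. The other is whether positivity of the Boltzmann weights allows sampling in fewer than $n^{\omega/2}$ operations at every temperature.

\begin{thebibliography}{99}
\bibitem{TM} C. K. Thomas and A. A. Middleton, Phys. Rev. E \textbf{80}, 046708 (2009); arXiv:0906.5519.
\bibitem{Wilson} D. B. Wilson, Proc. 8th ACM-SIAM Symposium on Discrete Algorithms, 258 (1997).
\bibitem{EA} S. F. Edwards and P. W. Anderson, J. Phys. F \textbf{5}, 965 (1975).
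\bibitem{omega} OpenAI, \emph{An upper bound of 9/4 for the matrix multiplication exponent}, preprint (2026).
\bibitem{KP} E. Kaltofen and V. Pan, \emph{Processor efficient parallel solution of linear systems over an abstract field}, Proc. 3rd ACM Symposium on Parallel Algorithms and Architectures, 180 (1991).
\bibitem{Kasteleyn} P. W. Kasteleyn, J. Math. Phys. \textbf{4}, 287 (1963).
\bibitem{Fisher} M. E. Fisher, J. Math. Phys. \textbf{7}, 1776 (1966).
\bibitem{LRT} R. J. Lipton, D. J. Rose and R. E. Tarjan, SIAM J. Numer. Anal. \textbf{16}, 346 (1979).
\bibitem{MS} M. Mucha and P. Sankowski, Algorithmica \textbf{45}, 3 (2006).
\bibitem{Yuster} R. Yuster, Proc. 49th IEEE Symposium on Foundations of Computer Science, 137 (2008).
\bibitem{CW} R. Curticapean and J. Wang, \emph{Planar perfect matching counting is as hard as determinants}, arXiv:2606.03975.
\bibitem{TM13} C. K. Thomas and A. A. Middleton, \emph{Numerically exact correlations and sampling in the two-dimensional Ising spin glass}, arXiv:1301.1252.
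\bibitem{Liu} J. Liu, T. Chen, T. Che, L. Wang, Y. Deng and P. Zhang, \emph{Exact autoregressive sampling of planar Ising spin glasses via the Kac--Ward theory}, arXiv:2608.24382.
\bibitem{Poulson} J. Poulson, \emph{High-performance sampling of generic determinantal point processes}, arXiv:1905.00165.
\bibitem{ABTV} N. Anari, C. Burgess, K. Tian and T.-D. Vuong, \emph{Quadratic speedups in parallel sampling from determinantal distributions}, arXiv:2203.11190.
\bibitem{AGR} N. Anari, R. Gao and A. Rubinstein, \emph{Parallel sampling via counting}, arXiv:2408.09442.
\bibitem{Auto} N. Anari, C. Baronio, CJ Chen, A. Haqi, F. Koehler, A. Li and T.-D. Vuong, \emph{Parallel sampling via autospeculation}, arXiv:2511.07869.
\bibitem{Sun} Z. Sun \emph{et al.}, \emph{Block verification accelerates speculative decoding}, arXiv:2403.10444.
\bibitem{Montanari} A. Montanari, Eur. Trans. Telecommun. \textbf{19}, 385 (2008).
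\bibitem{RT} P. Raghavendra and N. Tan, Proc. 23rd ACM-SIAM Symposium on Discrete Algorithms, 373 (2012).
\bibitem{CCL} S. Chen, K. Cong and J. Li, \emph{Optimal inference schedules for masked diffusion models}, preprint (2025).
\bibitem{LZ} H. Lavenant and G. Zanella, \emph{Error bounds and optimal schedules for masked diffusions with factorized approximations}, preprint (2025).
\bibitem{CSS} S. Caracciolo, A. D. Sokal and A. Sportiello, Adv. Appl. Math. \textbf{50}, 474 (2013), Appendix A.
\bibitem{Kenyon} R. Kenyon, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{33}, 591 (1997).
\bibitem{BV} R. Beier and B. V\"ocking, SIAM J. Comput. \textbf{35}, 855 (2006).
\end{thebibliography}

\end{document}
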